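\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}

\title[Quasianalytic perturbation of polynomials]
{Quasianalytic perturbation of polynomials:\\ a short self-contained proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(x)(z)=z^n+\sum_{j=1}^n(-1)^ja_j(x)z^{n-j}$ be a multiparameter family of
complex polynomials with coefficients in a quasianalytic class $\cC$.
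Rainer proved that its roots can be chosen of class $\cC$ after local blow-ups
and local power substitutions of the parameters, and after local blow-ups alone
if $P$ is hyperbolic. His proof rests on the Bierstone--Milman resolution of
singularities in $\cC$.

We derive both statements directly from the axioms of $\cC$, by two short
inductions. No theorem on resolution of singularities or on quasi-ordinary
polynomials is invoked. One change of variables then shows that the roots can be
chosen with locally integrable gradients, and hence in $SBV_{\mathrm{loc}}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a monic polynomial
\[
P(x)(z)=z^n+\sum_{j=1}^n(-1)^ja_j(x)z^{n-j}
\]
whose complex coefficients depend on a point $x$ of a manifold $M$.
One would like to label the roots so that they depend on $x$ as regularly as the
coefficients do. In general the parameters must be changed first: $z^2-x_1$
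calls for a power substitution, and $z^2-x_1^2-x_2^2$ for a blow-up.

Suppose that the coefficients are real analytic and that $P$ is
\emph{hyperbolic}, that is, has only real roots. With one parameter no change is
needed, by Rellich \cite{Rellich}. With several parameters blow-ups suffice, by
Kurdyka and Paunescu \cite{KP}. Rainer \cite[6.7 and 6.10]{Rainer} treated
arbitrary complex polynomials with coefficients in any quasianalytic class $\cC$
(see \ref{class}). His result, which is theorem \ref{main} below, says:
\begin{enumerate}
\item[(i)] Every compact subset of $M$ has a neighborhood with a finite covering
$\{\pi_k\}$ by composites of local blow-ups and local power substitutions such
that each $P\circ\pi_k$ has a full set of roots of class $\cC$.
\item[(ii)] For hyperbolic $P$ the power substitutions can be omitted.
\end{enumerate}

The proof in \cite{Rainer} applies the desingularization theorem of Bierstone
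and Milman \cite[5.12]{BM04} to powers of the coefficients and to all their
differences, compares the resulting exponents, and proceeds by induction on the
order of a permutation group. Parusi\'nski and Rond \cite{PRond} later proved the
Abhyankar--Jung theorem in $\cC$. Together with desingularization of the
discriminant, it gives (i) in a sharper form, with a single power substitution
at the end; see also the survey \cite{PRsurvey}. That route needs two substantial
theorems instead of one.

We prove (i) and (ii) using only the axioms of $\cC$. There are two inductions.
The first (proposition \ref{nc}) turns one function into a monomial times a unit
by local blow-ups. It takes the place of resolution of singularities. The second
(theorem \ref{main}) is on the degree of $P$. It applies the first to a single
function, namely $\sum_j|a_j|^{2\cdot n!/j}$, or $-2a_2$ in the hyperbolic case.
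No differences of coefficients, no comparison of their exponents, and no
permutation groups occur. Both inductions end with the same observation: a
polynomial of degree $m$ without a term of degree $m-1$ has no non-zero root of
multiplicity $m$.

The theorems are known, and so are most of the devices in our proofs.
Proposition \ref{nc} is \cite[4.4]{BM88} in the analytic case, and is a weak local
form of \cite[5.12]{BM04} in general. Elementary results of this kind are also
due to Sussmann \cite{Sussmann} and, in quasianalytic classes with power
substitutions allowed, to Rolin, Speissegger, and Wilkie \cite{RSW}. Closest to
our proof is Greenblatt's work on analytic functions \cite{Gr08,Gr12}, whose plan
we follow: a Tschirnhaus transformation, induction on the dimension for the
coefficients, and monomial substitutions that lower the order. A related
induction appears in \cite{Belotto}. We shorten this plan by reading off the drop
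of the order from one explicit curve, so that no decomposition adapted to a
Newton polyhedron is needed. The strategy in lemma \ref{toric} is that of
Zeillinger \cite{Zeillinger} and Goward \cite{Goward}. Centering, rescaling, and
splitting a polynomial is the Newton--Puiseux method as used in
\cite{AKLM,Rainer,PRond}. Rescaling a hyperbolic polynomial by means of $a_2$ is
done for one parameter in \cite[2.2]{PRsurvey}. Replacing several functions by a
sum of even powers is a standard device of real geometry.

In section \ref{secBV} we also give a short derivation of the regularity
theorems \cite[7.11 and 8.4]{Rainer} from theorem \ref{main}. The $SBV$ statement
there is the only place where a published result is used. (For roots of bounded
variation without quasianalyticity see \cite{PRBV}.)

\subsection*{Notation}
We write $\N=\{0,1,2,\dots\}$ and $x^\alpha=x_1^{\alpha_1}\cdots x_q^{\alpha_q}$.
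The \emph{order} of a smooth function at a point is the lowest degree occurring
in its Taylor series there. The $k$-dimensional Hausdorff measure is $\cH^k$.

\section{Quasianalytic classes of $C^\infty$-functions}

\subsection{The class $\cC$}\label{class}
Our setting is that of \cite[Section 3]{BM04} and \cite{Rainer}.
A subalgebra $\cC(U)\subseteq C^\infty(U,\R)$ is given for each open
$U\subseteq\R^q$ and each $q$. A mapping, or a complex valued function, is of
class $\cC$ if its real components are. The axioms are:
\begin{enumerate}
\item[(C1)] Polynomials are of class $\cC$.
\item[(C2)] Composites of $\cC$-mappings are of class $\cC$.
\item[(C3)] Partial derivatives of $\cC$-functions are of class $\cC$.
\item[(C4)] A $\cC$-function with zero Taylor series at a point vanishes near
that point.
\item[(C5)] If $f\in\cC(U)$ vanishes on $\{x_i=c\}$, then $f=(x_i-c)g$ with
$g\in\cC(U)$.
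\item[(C6)] A $\cC$-mapping whose differential at a point is invertible has a
local inverse of class $\cC$ there.
\end{enumerate}
The implicit function theorem in $\cC$ follows from (C6) as usual.
A $\cC$-manifold is a manifold with transition mappings of class $\cC$.

Let $\cC_q$ be the ring of germs at $0\in\R^q$ of real valued $\cC$-functions.
By (C4) it embeds in the ring of formal power series, so it has no zero divisors.
A \emph{unit} is a germ $u$ with $u(0)\ne0$.

\begin{lemma}[Division by monomials]\label{div}
\hfill
\begin{enumerate}
\item If a real or complex $\cC$-germ $f$ satisfies $|f|\le C|x^\alpha|$, then
$f=x^\alpha g$ for a $\cC$-germ $g$.
\item If $f,g\in\cC_q$ and $fg=x^\alpha u$ with a unit $u$, then each of $f$ and
$g$ is a monomial times a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions are clear for $\alpha=0$. Let $\alpha_i>0$. In (1), $f$ vanishes
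on $\{x_i=0\}$. In (2), $f$ or $g$ does, since $\cC_{q-1}$ has no zero divisors.
Divide that germ by $x_i$, using (C5). By continuity the hypothesis persists with
$\alpha_i$ lowered by one. Conclude by induction on $\alpha_1+\dots+\alpha_q$.
\end{proof}

\section{Local blow-ups and local power substitutions}

\subsection{Terminology}\label{terms}
As in \cite[6.1]{Rainer}, a \emph{local blow-up} of a $\cC$-manifold is the
blow-up of an open subset along a closed $\cC$-submanifold, followed by the
inclusion of that subset. A trivial center is allowed, so open $\cC$-embeddings
are local blow-ups. A \emph{local power substitution} is a mapping into a
coordinate chart of the form
\[
\psi_{\gamma,\epsilon}(x)=\big((-1)^{\epsilon_1}x_1^{\gamma_1},\dots,
(-1)^{\epsilon_q}x_q^{\gamma_q}\big),
\qquad \gamma_i\ge1,\quad\epsilon\in\{0,1\}^q.
\]
(Taking one $\epsilon$ at a time, or all of them on a disjoint union, makes no
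difference, since open embeddings are allowed.) Finitely many $\cC$-mappings
$\pi_k:U_k\to W$ form a \emph{finite covering} of $W$ if every compact
$L\subseteq W$ equals $\bigcup_k\pi_k(L_k)$ for suitable compact
$L_k\subseteq U_k$.

For $i\ne j$ let $\sigma_{ij}:\R^q\to\R^q$ replace $x_j$ by $x_ix_j$ and keep the
other coordinates. Thus $\sigma_{ij}$ and $\sigma_{ji}$ are the two standard
charts of the blow-up of $\{x_i=x_j=0\}$. By a \emph{modification} we mean a
finite composite of mappings between open subsets of $\R^q$, each of which is an
open $\cC$-embedding or a restriction of some $\sigma_{ij}$ or
$\psi_{\gamma,\epsilon}$. So a modification is a composite of local blow-ups and
local power substitutions.

\subsection{Coverings of a germ}\label{cover}
A family, possibly infinite, of germs of modifications
$\pi_k:(\R^q,0)\to(\R^q,0)$ is a \emph{covering} if, for every choice of small
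neighborhoods $N_k$ of $0$, the union of finitely many of the sets $\pi_k(N_k)$
is a neighborhood of $0$. We need three facts.
\begin{enumerate}
\item[(a)] If $\{\pi_k\}_k$ is a covering and $\{\pi_{kl}\}_l$ is a covering for
each $k$, then $\{\pi_k\circ\pi_{kl}\}_{k,l}$ is a covering.
\item[(b)] If $\{\pi_k\}$ is a covering, so is $\{\pi_k\times\mathrm{id}_\R\}$.
\item[(c)] Let $I=[-1,1]^q$. Let $\tau$ range over finitely many modifications
$\R^q\to\R^q$ such that the sets $\tau(I)$ cover $I$. Then the germs
$y\mapsto\tau(p+y)$, for all $\tau$ and all $p\in I\cap\tau^{-1}(0)$, form a
covering.
\end{enumerate}
The first two follow at once from the definition. For (c), let an open
neighborhood of each $p$ be given. For each $\tau$, finitely many of them cover
the compact set $I\cap\tau^{-1}(0)$. The rest of $I$ is compact, so its image
under $\tau$ misses a neighborhood of $0$. This proves (c). In particular, for
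fixed $\gamma$ the $2^q$ germs $\psi_{\gamma,\epsilon}$ form a covering.

A statement about germs holds \emph{after modification} if there is a covering
such that it holds for the pullbacks by each member. It holds \emph{after blowing
up} if no power substitution occurs in that covering. By (a), in proving such a
statement we may repeatedly replace the germs by their pullbacks under the members
of a covering. We do so without changing notation.

\section{Normal crossings in $\cC$}

\begin{lemma}[Ordering monomials]\label{toric}
Given finitely many monomials $T_j$ on $\R^q$, there are finitely many composites
$\tau$ of the mappings $\sigma_{ij}$ such that the sets $\tau(I)$ cover
$I=[-1,1]^q$ and, for each $\tau$, the monomials $T_j\circ\tau$ are totally
ordered by divisibility.
\end{lemma}

\begin{proof}
We have $I=\sigma_{ij}(I)\cup\sigma_{ji}(I)$, and pullback preserves
divisibility. So it is enough to treat two monomials. Let $x^\delta$, with
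$\delta\in\Z^q$, be their quotient. We are done unless $\delta$ has entries of
both signs. In that case let $\delta_i>0$ be a largest and $\delta_j<0$ a smallest
entry. Pullback by $\sigma_{ij}$ or $\sigma_{ji}$ replaces one of these two entries
by $\delta_i+\delta_j$, which lies strictly between them. Hence either
$\max\delta-\min\delta$ decreases, or it stays the same and fewer entries are
extremal. Induction on these two numbers finishes the proof.
\end{proof}

\begin{proposition}[Normal crossings]\label{nc}
Every non-zero $f\in\cC_q$ is a monomial times a unit after blowing up.
\end{proposition}

\begin{proof}
The case $q=0$ is trivial. We assume the proposition for $\cC_q$, use
coordinates $(x,z)\in\R^q\times\R$, and prove the following by induction on $m$.

\begin{claim*}
Let $0\ne h\in\cC_q$ and $F\in\cC_{q+1}$, and let $F(0,z)$ have finite order $m$ at
$z=0$. Then $h(x)F(x,z)$ is a monomial times a unit after blowing up.
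\end{claim*}

By (C4), a non-zero germ has finite order along some line. So, after a linear
change of coordinates, the claim with $h=1$ gives the proposition for $\cC_{q+1}$.

If $m=0$, then $F$ is a unit, and we apply the proposition to $h$, using
\ref{cover}(b). Let $m\ge1$. The implicit function theorem gives $\zeta\in\cC_q$
with $\zeta(0)=0$ and $\p_z^{m-1}F(x,\zeta(x))=0$. Take $z-\zeta(x)$ as the new
last coordinate. Taylor expansion in $z$, by repeated use of (C5), yields
\[
F=u_0(x,z)\,z^m+\sum_{j=2}^m c_j(x)z^{m-j},
\]
where $u_0$ is a unit and $c_j\in\cC_q$. Apply the proposition to the product of
$h$ and the non-zero $c_j$. By \ref{cover}(b) and lemma \ref{div}(2), we may then
assume that $h$ is a monomial times a unit and that
\[
F=\sum_{j\in J}u_jT_j,\qquad T_j=x^{\alpha_j}z^{m-j},\qquad
0\in J\subseteq\{0,\dots,m\}\setminus\{1\},
\]
with units $u_j\in\cC_{q+1}$.

Apply lemma \ref{toric} to the $T_j$. By \ref{cover}(c), it suffices to treat the
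germ of $(hF)\circ\tau$ at $p$, for each of the resulting mappings $\tau$ and each
$p\in\tau^{-1}(0)$. Let $y=(y_1,\dots,y_{q+1})$ be the coordinates in the source of
$\tau$. Choose $l\in J$ such that $T_j\circ\tau=(T_l\circ\tau)R_j$ for all
$j\in J$, with monomials $R_j$ and $R_l=1$. Then
\begin{equation}\label{factor}
(hF)\circ\tau=y^\mu\,v\,G,\qquad G:=\sum_{j\in J}(u_j\circ\tau)R_j,
\end{equation}
where $y^\mu$ is a monomial and $v(p)\ne0$.

We estimate the order of $G$ along a curve. The components of $\tau$ are
monomials whose exponent matrix has determinant $1$. Hence there is
$k\in\Z^{q+1}$ such that the substitution
\[
y\mapsto t^ky:=(t^{k_1}y_1,\dots,t^{k_{q+1}}y_{q+1}),\qquad t>0,
\]
fixes $x\circ\tau$ and multiplies $z\circ\tau$ by $t$. It multiplies
$T_j\circ\tau$ by $t^{m-j}$, and therefore $R_j$ by $t^{l-j}$. Since
$\tau(t^kp)=0$ for all $t>0$, we obtain
\[
t^{m-l}\,G(t^kp)=\sum_{j\in J}u_j(0)R_j(p)\,t^{m-j}.
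\]
The right-hand side is a polynomial of degree at most $m$. It is non-zero because
$R_l=1$, and it has no term of degree $m-1$ because $1\notin J$. So it is not a
constant multiple of $(t-1)^m$, and its order at $t=1$ is less than $m$.
The curve $t\mapsto t^kp$ lies in the subspace
\[
S:=\{y: y_i=0\text{ for all $i$ with }p_i=0\}.
\]
Consequently $G|_S$ has order $m'<m$ at $p$.

If $m'=0$, then \eqref{factor} is a monomial times a unit in the coordinates
$y-p$. Otherwise choose a line in $S$ through $p$ along which $G$ has order $m'$.
Choose affine coordinates $(x',z')$ centered at $p$ such that this line is the
$z'$-axis and the $y_i$ with $p_i=0$ are among the $x'$. Then $y^\mu v$ is a
monomial $h'(x')$ times a unit. Absorbing that unit into $G$, we see that
\eqref{factor} has the form $h'(x')F'(x',z')$, where $F'(0,z')$ has order $m'<m$.
The induction hypothesis on $m$ applies.
\end{proof}

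\section{Desingularization of the roots}

\begin{theorem}[Roots of class $\cC$]\label{main}
Let $K$ be a compact subset of a $\cC$-manifold $M$, and let
\[
P(x)(z)=z^n+\sum_{j=1}^n(-1)^ja_j(x)z^{n-j},\qquad a_j\in\cC(M,\C).
\]
Then $K$ has a neighborhood $W$ with a finite covering $\{\pi_k:U_k\to W\}$ such
that:
\begin{enumerate}
\item every $\pi_k$ is a finite composite of local blow-ups with smooth center and
local power substitutions;
\item for every $k$ there are $\lambda^k_1,\dots,\lambda^k_n\in\cC(U_k,\C)$ with
\[
P(\pi_k(y))(z)=\prod_{i=1}^n\big(z-\lambda_i^k(y)\big),\qquad y\in U_k.
\]
\end{enumerate}
If $P(x)$ is hyperbolic for all $x$, the $\pi_k$ can be chosen to be composites of
local blow-ups only.
\end{theorem}

\begin{proof}
We first let the $a_j$ be germs at $0\in\R^q$. We show by induction on $n$ that $P$
is a product of monic linear factors of class $\cC$ after modification, and after
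blowing up if $P$ is hyperbolic. For $n=1$ this is clear, so let $n\ge2$. Replacing
$z$ by $z+a_1/n$, we may assume that $a_1=0$. We may also assume that some $a_j$ is
non-zero, since otherwise $P=z^n$.

\smallskip\noindent\emph{Rescaling.}
We arrange that, for some $\beta\in\N^q$ and $\cC$-germs $b_j$,
\begin{equation}\label{scale}
a_j=x^{j\beta}b_j\quad(2\le j\le n),\qquad\text{and not all $b_j(0)$ vanish.}
\end{equation}
Put $N=2\cdot n!$ and
\[
g:=\sum_{j=2}^n|a_j|^{N/j}.
\]
The exponents are even integers, so $g$ is a non-zero element of $\cC_q$. By
proposition \ref{nc}, we may assume that $g$ is $x^\beta$ times a unit. After the
power substitutions $x_i\mapsto\pm x_i^N$ we have $g=x^{N\beta}u$ with a unit $u$.
Then $|a_j|\le C|x^{j\beta}|$, so $a_j=x^{j\beta}b_j$ by lemma \ref{div}(1).
Since $\sum_j|b_j|^{N/j}=u$, we obtain \eqref{scale}.

If $P$ is hyperbolic, take instead $g:=-2a_2$. This is the sum of the squares of
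the roots, so $g\ge0$, and $g$ is not the zero germ. By proposition \ref{nc}, we may
assume that $g$ is a monomial times a unit. As $g$ does not change sign,
$g=x^{2\beta}u$ for some $\beta$ and a unit $u$. All roots are then bounded by
$C|x^\beta|$, whence $|a_j|\le C'|x^{j\beta}|$. Lemma \ref{div}(1) gives
\eqref{scale}, with $b_2=-u/2$. No power substitution has been used.

\smallskip\noindent\emph{Splitting.}
Consider
\[
Q(x)(w):=w^n+\sum_{j=2}^n(-1)^jb_j(x)w^{n-j},\qquad
P(x)(x^\beta w)=x^{n\beta}Q(x)(w).
\]
The roots of $Q(0)$ have sum zero and are not all zero, so they are not all equal.
Hence $Q(0)=A_1A_2$ with coprime monic polynomials $A_i$ of degrees $n_i<n$.
Multiplication of monic complex polynomials of degrees $n_1$ and $n_2$ is a
polynomial mapping $\R^{2n}\to\R^{2n}$. Its differential at $(A_1,A_2)$ is
\[
(X_1,X_2)\mapsto X_1A_2+A_1X_2,\qquad\deg X_i<n_i,
\]
which is injective because $A_1$ and $A_2$ are coprime. By (C6) we get $Q=Q_1Q_2$,
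where $Q_i$ is monic of degree $n_i$ with coefficients of class $\cC$.

If $P$ is hyperbolic, then so is $Q(x)$ wherever $x^\beta\ne0$. By continuity of
the roots, $Q(x)$ is hyperbolic for all $x$ near $0$, and so are its factors.

Apply the induction hypothesis to $Q_1$, and then to the pullbacks of $Q_2$. This
gives $Q=\prod_i(w-\nu_i)$ with $\cC$-germs $\nu_i$. By \eqref{scale} and Vieta's
formulas, $P=\prod_i(z-x^\beta\nu_i)$, where $x^\beta$ now stands for its pullback.
The induction is complete.

\smallskip\noindent\emph{From germs to $K$.}
Apply this result in a chart at each point of $K$. Represent each member of the
resulting coverings on an open neighborhood of $0$ on which the factorization
holds, and choose in it a closed ball centered at $0$. By the definition in
\ref{cover} and the compactness of $K$, we can select finitely many of these
mappings $\pi_k:U_k\to M$, with balls $B_k\subseteq U_k$, such that
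\begin{equation}\label{balls}
K\subseteq W\subseteq\bigcup_k\pi_k(B_k)\quad\text{for some open $W\subseteq M$.}
\end{equation}
A compact set $L\subseteq W$ is the union of the images of the compact sets
$B_k\cap\pi_k^{-1}(L)$. So the restrictions $\pi_k^{-1}(W)\to W$ form a finite
covering of $W$. They satisfy (1), as one sees by restricting every factor of
$\pi_k$ over $W$, and they satisfy (2) by construction.
\end{proof}

\begin{remark}
Choose a locally finite open cover $\{M_i\}$ of $M$ and compact sets
$K_i\subseteq M_i$ that still cover $M$. Theorem \ref{main}, applied to each pair
$(M_i,K_i)$, yields a locally finite covering of all of $M$ with properties (1)
and (2).
\end{remark}

\section{Roots with integrable gradients}\label{secBV}

Let $M$ have dimension $q\ge1$ and carry a smooth Riemannian metric. We shall use
the following criterion \cite[Proposition 4.4]{AFP}. If $W\subseteq\R^q$ is open and
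bounded and $E\subseteq\R^q$ is closed with $\cH^{q-1}(E\cap W)<\infty$, then every
function on $W$ that lies in $L^\infty(W\setminus E)\cap W^{1,1}(W\setminus E)$
belongs to $SBV(W)$, the space of special functions of bounded variation.

\begin{theorem}[Piecewise $W^{1,1}$-roots and $SBV$-roots]\label{reg}
Let $P$ and $K$ be as in theorem \ref{main}. There are a relatively compact open
neighborhood $W$ of $K$, a compact set $E\subseteq M$ with $\cH^{q-1}(E)<\infty$,
and a parameterization $\lambda_1,\dots,\lambda_n$ of the roots of $P$ on $W$ such
that, on $W\setminus E$, each $\lambda_i$ is bounded, is of class $\cC$, and has an
integrable gradient. If $M$ is open in $\R^q$, then $\lambda_i\in SBV(W,\C)$.
\end{theorem}

\begin{proof}
Take $\pi_k:U_k\to M$, $B_k$, and $W$ as in \eqref{balls}. Each factor of $\pi_k$ is
an open embedding or a restriction of some $\sigma_{ij}$ or
$\psi_{\gamma,\epsilon}$. So it is an open $\cC$-embedding on the part of its domain
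in any one open orthant. Follow a point $y\in U_k$ through the domains of the
successive factors. Let $Z_k$ be the closed set of those $y$ which at some stage lie
on a coordinate hyperplane. Sorting the other points by the orthants they pass
through, we partition $U_k\setminus Z_k$ into finitely many open sets $V$, on each of
which $\pi_k$ is an open $\cC$-embedding. Put
\[
E:=\bigcup_k\pi_k\big(\p B_k\cup(B_k\cap Z_k)\big).
\]
This compact set is contained in finitely many smooth images of spheres and of
compact subsets of hyperplanes. Hence $\cH^{q-1}(E)<\infty$.

List the open sets $\pi_k(V\cap\operatorname{int}B_k)$ as $O_1,\dots,O_s$. They cover
$W\setminus E$. Their boundaries lie in $E$, because the boundary of
$V\cap\operatorname{int}B_k$ lies in $\p B_k\cup(B_k\cap Z_k)$. Therefore the sets
\[
W_l:=(W\cap O_l)\setminus(E\cup O_1\cup\dots\cup O_{l-1})
\]
are open and partition $W\setminus E$. On $W_l$ put
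$\lambda_i:=\lambda_i^k\circ(\pi_k|_V)^{-1}$, where $k$ and $V$ belong to $O_l$.
On $W\cap E$ enumerate the roots arbitrarily. Then $\lambda_i$ is bounded and of
class $\cC$ on $W\setminus E$.

Every invertible linear mapping $A$ between $q$-dimensional Euclidean spaces
satisfies $\|A^{-1}\|\,|\det A|\le\|A\|^{q-1}$, as its singular values show. So a
change of variables gives
\[
\int_{W_l}\|d\lambda_i\|
\le\int_{V\cap B_k}\|d\lambda_i^k\|\,\|(d\pi_k)^{-1}\|\,|\det d\pi_k|
\le\int_{B_k}\|d\lambda_i^k\|\,\|d\pi_k\|^{q-1}<\infty.
\]
The last assertion follows from the criterion above, applied to the real and
imaginary parts of $\lambda_i$.
\end{proof}

\end{document}
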